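\documentclass[11pt,reqno]{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\oo{\omega}
\def\oH{\overline{H}}
\def\oF{\overline{F}}
\def\uF{\underline{F}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Stochastic homogenization of nonconvex Hamilton-Jacobi equations on a junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove almost sure homogenization for coercive first order Hamilton-Jacobi equations on a junction with any finite number of branches. Each branch carries, asymptotically, its own stationary ergodic hamiltonian. Near the vertex the equation may be perturbed, also by a perturbation which is random and stationary in time. Neither convexity nor mixing is assumed. The result follows from a general principle: a coercive monotone evolution which is stationary in time homogenizes on the junction if and only if it homogenizes on each branch. The effective junction condition may be random. On the real line, it is deterministic when the two media are joined through a wide, slowly varying zone. For quasi-convex hamiltonians on the line we also give a necessary and sufficient condition for convergence with arbitrary transition zones.
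\end{abstract}

\section{General Introduction}

This paper deals with the large scale behaviour of a Hamilton-Jacobi equation on $N$ half-lines glued at one point. Each half-line carries a random medium, and the equation is perturbed near the vertex. One may think of roads of randomly varying quality which meet at a crossing, possibly regulated by a light with random phases.

Our starting point is the theorem of Forcadel, Fayad and Ibrahim \cite{FFI}. They treat two branches and a time independent hamiltonian which is convex, has its minimum at the same momentum at every point, and has a unit range of dependence. For two particular transitions between the left and right media, they obtain a limit problem with a deterministic flux limiter. They also observe that a perturbation of fixed size can produce a random limiter, and they leave open whether the solutions converge in that case. We prove that they do, and we remove the restrictions just listed.

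In periodic media, effective junction conditions were derived by Achdou and Tchou \cite{AT} and by Galise, Imbert and Monneau \cite{GIM}, who allow a periodic dependence on time; see also Achdou and Le Bris \cite{AL} for defects. These works use convexity or quasi-convexity. Junction conditions have also been obtained from traffic models with independent drivers \cite{CF} or with time periodic rules \cite{ACC,CFM}. For quasi-convex hamiltonians, Imbert and Monneau \cite{IM} showed that a junction condition reduces to one number, the flux limiter. Without convexity a whole function of the $N$ slopes is needed \cite{Gu,FIM,FM}, and uniqueness goes back to Lions and Souganidis \cite{LS}. On the line without a junction, nonconvex stochastic homogenization is due to Armstrong, Tran and Yu \cite{ATY} and to Gao \cite{Gao}. Gao's theorem is the only homogenization result that we use.

Without convexity the metric problem of \cite{FFI} is not available, and without independence neither are its concentration inequalities. We work instead with initial data which are linear on each branch. A comparison argument reduces the problem to \emph{balanced} slopes, at which all the effective hamiltonians take the same value. For such slopes, we split the error along a backward chain whose time steps are proportional to the distance to the vertex. Almost sure homogenization on the branches shows that the bad steps, of all large sizes together, cover a set of times of small density. The ergodic theorem then gives an asymptotic rate for the positive part of the error and another for its negative part. Coercivity forces one of the two rates to vanish, and this alternative determines the junction condition.

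\section{Assumptions and main results}

Let $J$ be the union of $N\ge1$ copies $J_1,\dots,J_N$ of $[0,+\infty)$ glued at $0$, and let $J_i^*=J_i\setminus\{0\}$. We write $d$ for the geodesic distance, $|x|=d(x,0)$, and $B(x,R)$ for closed balls. The space $\R^N$ carries the maximum norm and the componentwise order. For $p\in\R^N$ we set
$$\ell_p(x)=p_i|x|\qquad\text{for }x\in J_i.$$
Given a probability space $(\Omega,\mathbf F,P)$ and a Lipschitz function $u_0$, we consider
\begin{equation}\label{Peps}
\left\{\begin{aligned}
&u^\eps_t+H_i\big(u^\eps_x,t/\eps,x/\eps,\oo\big)=0, && t>0,\ x\in J_i^*,\\
&u^\eps_t+G\big(Du^\eps,t/\eps,\oo\big)=0, && t>0,\ x=0,\\
&u^\eps(0,x)=u_0(x), && x\in J,
\end{aligned}\right.
\end{equation}
where $Du=(\partial_1u,\dots,\partial_Nu)$ is the vector of outward slopes at the vertex.

We use the usual weak viscosity formulation \cite{IM,FM}. Test functions are continuous, and $C^1$ on each $\R\times J_i$. At the vertex, the inequalities required of an upper semicontinuous sub-solution and of a lower semicontinuous super-solution are respectively
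$$\phi_t+\min\big\{G(D\phi),\min_iH_i(\partial_i\phi)\big\}\le0,\qquad
\phi_t+\max\big\{G(D\phi),\max_iH_i(\partial_i\phi)\big\}\ge0.$$
A solution of a Cauchy problem is continuous and stays at a bounded distance from its initial datum on bounded time intervals.

The functions $H_i$ and $G$ are measurable. In the following assumptions, the constants $c,C,V>0$ and the modulus $w$ do not depend on $\oo$.
\begin{enumerate}[font=\bfseries,label=(A\arabic*)]
\item \underline{Regularity in $p$}: $H_i$ and $G$ are $V$-Lipschitz in $p$, and $G$ is non-increasing in $p$.
\item \underline{Coercivity and boundedness}: $H_i\le C$ and $G\le C$ at $p=0$, and
$$H_i(p,t,y,\oo)\ge c|p|-C,\qquad G(p,t,\oo)\ge c\max(0,-p_1,\dots,-p_N)-C.$$
\item \underline{Continuity in time and space}: $|G(p,t,\oo)-G(p,s,\oo)|\le w(|t-s|)$ and
$$|H_i(p,t,y,\oo)-H_i(p,s,y',\oo)|\le w\big(|t-s|+|y-y'|(1+|p|)\big).$$
\item \underline{Stationarity in time}: there is an invertible measure preserving transformation $\theta$ of $\Omega$, not necessarily ergodic, such that
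$$H_i(p,t+1,y,\oo)=H_i(p,t,y,\theta\oo),\qquad G(p,t+1,\oo)=G(p,t,\theta\oo).$$
\item \underline{Hamiltonians at infinity}: there are stationary ergodic hamiltonians $H_i^\infty$ such that, almost surely, for every $M$,
$$\lim_{y\to+\infty}\ \sup_{|p|\le M,\ t\in\R}|H_i(p,t,y,\oo)-H_i^\infty(p,y,\oo)|=0.$$
\end{enumerate}
Here and below, a \emph{stationary ergodic hamiltonian} is a function $H(p,y,\oo)$, $y\in\R$, which satisfies (A1)--(A3) and $H(p,y+z,\oo)=H(p,y,\tau_z\oo)$ for some ergodic measurable group $(\tau_z)_{z\in\R}$ of measure preserving transformations. Data which are independent of $t$, or $1$-periodic in $t$, satisfy (A4) with $\theta=\mathrm{Id}$.

\begin{rem}[The real line]\label{rem:line}
An equation $u_t+H(u_x,t,x,\oo)=0$ on $\R$ is the special case $N=2$, $H_1(p,t,y)=H(-p,t,-y)$, $H_2=H$, with the Godunov flux
$$G(p,t)=\min_{[-p_1,p_2]}H(\cdot,t,0)\ \text{ if }-p_1\le p_2,\qquad G(p,t)=\max_{[p_2,-p_1]}H(\cdot,t,0)\ \text{ otherwise}.$$
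This $G$ inherits (A1)--(A4) from $H$. To see that a viscosity solution on $\R$ satisfies the vertex condition, take a test function from above. If its kink is concave, all the intermediate slopes are test slopes. If its kink is convex, mollification gives the inequality for one intermediate slope. Test functions from below are symmetric.
\end{rem}

\subsection{Main results}

The limit problem is
\begin{equation}\label{Plim}
\left\{\begin{aligned}
&u_t+\oH_i(u_x)=0, && t>0,\ x\in J_i^*,\\
&u_t+F(Du)=0, && t>0,\ x=0,\\
&u(0,x)=u_0(x), && x\in J.
\end{aligned}\right.
\end{equation}
The $\oH_i$ always satisfy (A1)--(A2). We call $F:\R^N\to\R$ a \emph{junction function} if it satisfies the conditions put on $G$ in (A1)--(A2).

\begin{thm}[Homogenization on the junction]\label{thm:main}
Assume (A1)--(A5), and let $\oH_i$ be the deterministic effective hamiltonian of $H_i^\infty$. There is an event $\Omega_0$ of full probability and, for $\oo\in\Omega_0$, a junction function $F(\cdot,\oo)$ with the following property. For every Lipschitz $u_0$, the solution $u^\eps$ of \eqref{Peps} converges locally uniformly on $[0,+\infty)\times J$, as $\eps\to0$, to the unique solution of \eqref{Plim}. Moreover $F$ is measurable and $F(\cdot,\theta\oo)=F(\cdot,\oo)$ almost surely.
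\end{thm}

For instance, if an ergodic random light is independent of the roads, then $F$ does not depend on the realization of the light. The proof uses only a few properties of the solution operators, which we now isolate. Axioms of this kind were used by Cardaliaguet \cite{Ca} to characterize semigroups on a junction with two branches.

\begin{definition}[Evolutions]\label{def:evol}
An \emph{evolution} is a family of maps $S_{s,t}:C(J)\to C(J)$, $s\le t$, such that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $S_{s,s}=\mathrm{Id}$, $S_{s,t}=S_{s',t}S_{s,s'}$ for $s\le s'\le t$, and $(t,x)\mapsto S_{s,t}g(x)$ is continuous;
\item $S_{s,t}f(x)-S_{s,t}g(x)\le\max_{B(x,V(t-s))}(f-g)$;
\item $S_{s,t}g(x)\le\min_{B(x,c(t-s))}g+C(t-s)$, and $S_{s,t}0\ge-C(t-s)$.
\end{enumerate}
A family $(S^\eps)$ of evolutions, with the same constants, \emph{homogenizes on the branches} to $(\oH_i)$ if, for all $p\in\R^N$, $M>0$ and $i$,
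\begin{equation}\label{B}
\lim_{\eps\to0}\ \sup_{\substack{-M\le s\le t\le M\\ x\in J_i,\ 2V(t-s)\le|x|\le M}}
\big|S^\eps_{s,t}\ell_p(x)-\ell_p(x)+(t-s)\oH_i(p_i)\big|=0.
\end{equation}
\end{definition}

An evolution is order preserving, commutes with constants and satisfies
\begin{equation}\label{barrier}
|S_{s,t}g-g|\le(C+V\Lip g)(t-s).
\end{equation}
Hence $S_{s,t}\ell_p(x)$ is $(C+V|p|)$-Lipschitz in $s$. The rescaled operators
\begin{equation}\label{scale}
S^\eps_{s,t}g(x)=\eps\,S_{s/\eps,t/\eps}\big[\eps^{-1}g(\eps\,\cdot)\big](x/\eps)
\end{equation}
form an evolution with the same constants.

\begin{thm}[From the branches to the junction]\label{thm:principle}
Let $S^\oo$ be evolutions with the same constants, such that $\oo\mapsto S^\oo_{s,t}g(x)$ is measurable and $S^\oo_{s+1,t+1}=S^{\theta\oo}_{s,t}$, with $\theta$ as in (A4). Let $\oH_1,\dots,\oH_N$ be deterministic and define $S^\eps$ by \eqref{scale}. The following are equivalent.
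\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost surely, $(S^\eps)$ homogenizes on the branches to $(\oH_i)$.
\item Almost surely, there is a junction function $F(\cdot,\oo)$ such that, for every $s$ and every Lipschitz $u_0$, $S^\eps_{s,s+t}u_0(x)$ converges locally uniformly in $(t,x)$ to the solution of \eqref{Plim}.
\end{enumerate}
In that case one can take $F(p,\oo)=-\lim_{t\to\infty}t^{-1}S^\oo_{0,t}\ell_p(0)$, which is $\theta$-invariant.
\end{thm}

\begin{rem}
Theorem \ref{thm:principle} requires no stationarity in space, and the media on the branches may depend on time. Stationarity in time cannot be dropped. Take $N=1$, $H_1=|p|$, $G=\max(a(t),-p)$ with $a\ge0$, and $u_0=0$. Then $u^\eps(t,0)=-\eps\int_0^{t/\eps}a$, which diverges if $a$ has no mean value.
\end{rem}

The remaining results identify $F$. We set
$$\oH_i^-(p)=\min_{q\le p}\oH_i(q),\qquad F_A(p)=\max\big(A,\oH_1^-(p_1),\dots,\oH_N^-(p_N)\big).$$
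For quasi-convex $\oH_i$, this is the junction function with flux limiter $A$ of \cite{IM}.

\begin{thm}[Representation of the junction function]\label{thm:repr}
Assume (A1)--(A5), and let $F$ be given by the formula of Theorem \ref{thm:principle}. Almost surely, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the $\oH_i$ are quasi-convex, then $F=F_A$ with $A=\inf_pF(p,\oo)$.
\item If $H_i$ and $G$ do not depend on $t$, then $F(p,\oo)$ is the infimum of the $\lambda$ for which there is a Lipschitz function $v\le\ell_p$ such that $v(x)-\lambda t$ is a sub-solution of the equations in \eqref{Peps} with $\eps=1$.
\end{enumerate}
\end{thm}

In the last two theorems the junction is the real line, and the transition zone has a width $\rho_\eps$ which may depend on $\eps$. The limit problem has $\oH_1(p)=\oH_L(-p)$ and $\oH_2=\oH_R$.

\begin{thm}[Deterministic junction function]\label{thm:wide}
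For $z\in\R$, let $\cH(\cdot,z,\cdot,\cdot)$ be stationary ergodic hamiltonians with the same constants, equal to $H_L$ for $z\le-1$ and to $H_R$ for $z\ge1$. Assume that
$$|\cH(p,z,y,\oo)-\cH(p,z',y',\oo)|\le w\big((|z-z'|+|y-y'|)(1+|p|)\big).$$
Let $\rho_\eps\to+\infty$ with $\eps\rho_\eps\to0$. Then, almost surely, for every Lipschitz $u_0$, the solution of
$$u^\eps_t+\cH\Big(u^\eps_x,\frac{x}{\eps\rho_\eps},\frac x\eps,\oo\Big)=0,\qquad u^\eps(0,\cdot)=u_0,$$
converges locally uniformly to the solution of \eqref{Plim} with a deterministic junction function $F_*$, independent of $(\rho_\eps)$. It is the effective junction function of $u_t+\overline\cH(u_x,x/\eps)=0$, where $\overline\cH(\cdot,z)$ is the effective hamiltonian of $\cH(\cdot,z,\cdot,\cdot)$.
\end{thm}

\begin{thm}[Convergence criterion in the quasi-convex case]\label{thm:qc}
Let $H_L,H_R$ be stationary ergodic hamiltonians and let $\rho_\eps>0$ with $\eps\rho_\eps\to0$. Let $H^\eps(p,y,\oo)$ satisfy (A1)--(A3), with $c,C,V$ independent of $\eps$, and be equal to $H_L$ for $y\le-\rho_\eps$ and to $H_R$ for $y\ge\rho_\eps$. Assume that all these hamiltonians are quasi-convex in $p$, and set
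$$A_\eps(\oo)=\sup_{y\in\R}\min_{p\in\R}H^\eps(p,y,\oo).$$
For almost every $\oo$, the solutions of $u^\eps_t+H^\eps(u^\eps_x,x/\eps,\oo)=0$ converge locally uniformly for every Lipschitz initial datum if and only if $A_\eps(\oo)$ has a limit $A$. The limit then solves \eqref{Plim} with $F=F_A$.
\end{thm}

\begin{rem}[Comparison with \cite{FFI}]
The hamiltonians of \cite{FFI} satisfy (A1)--(A3), since convexity turns their uniform coercivity into linear coercivity. Under their assumption (H-WFL) one has $A_\eps=\max(\min\oH_L,\min\oH_R)$. Under (H-$\eps$) the hamiltonian is at most $H_0$, with equality for $|y|\le\eps^{-1/2}$, so $A_\eps\to\min\oH_0$. Theorem \ref{thm:qc} therefore contains their main theorem. For a perturbation of fixed size $A_\eps$ does not depend on $\eps$, which answers their question on convergence.

Without a common minimum point, even their convex interpolation $H=\phi H_L+(1-\phi)H_R$ can give a random limit. Take $H_{L}=|p-1|+\cos2\pi(y+\oo)$ and $H_{R}=|p+1|+\cos2\pi(y+\oo)$, with $\oo$ uniform in $\R/\Z$, and let $\phi=1/2$ only at $y=0$. Then $A(\oo)=\max_y\{2\min(\phi,1-\phi)(y)+\cos2\pi(y+\oo)\}$ is continuous in $\oo$ and equals $2$ only at $\oo=0$.
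\end{rem}

\subsection{Organization of the paper}

Section \ref{s:cauchy} shows that \eqref{Peps} defines an evolution, and Section \ref{s:far} checks \eqref{B}. Section \ref{s:riemann} reduces homogenization to an alternative for balanced slopes. This alternative, which is the main step, is proved in Section \ref{s:bal}. Theorems \ref{thm:main} and \ref{thm:principle} follow in Section \ref{s:conv}, and the other three theorems in Section \ref{s:ident}. Classical facts on viscosity solutions on an interval, such as stability and comparison in cones of slope $V$, can be found in \cite{Ba}.

\section{Cauchy problem on the junction}\label{s:cauchy}

In this section we assume (A1)--(A3), fix $\oo$ and take $\eps=1$. The results apply in particular to \eqref{Plim}.

\begin{thm}[Existence of the evolution]\label{thm:exist}
There is an evolution $S$ such that, for Lipschitz $g$, $S_{s,t}g(x)$ is the unique solution equal to $g$ at time $s$. It is measurable in $\oo$.
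\end{thm}

The proof rests on a comparison principle. The argument follows Lions and Souganidis \cite{LS}; we give it in the form that we need.

\begin{lem}[Regularity of sub-solutions]\label{lem:lip}
A sub-solution which is $M$-Lipschitz in $t$ is $L$-Lipschitz in $x$ on $J$, with $L=(M+C)/c$.
\end{lem}

\begin{proof}
On each $J_i^*$ this follows from (A2). The limits $u(t,0_i)$ along the branches are then continuous in $t$, and at most $u(t,0)$. Suppose that $u(t,0_i)<u(t,0)$ at some time, and hence on an interval of times. In that interval choose $t_0$ at which a $C^1$ function $\chi$ touches $u(\cdot,0)$ from above. Let $K>L$, $p_i=-K$, and $p_j=K$ for $j\ne i$. Then $\chi(t)+\ell_p(x)$ touches $u$ from above at $(t_0,0)$. This gives $-M+cK-C\le0$, which is false.
\end{proof}

\begin{prop}[Comparison principle]\label{prop:comp}
Let $u$ be a sub-solution and $v$ a super-solution on $(s,T_0)\times J$, semicontinuous up to $t=s$. Assume that $u-u(s,\cdot)$ and $v-v(s,\cdot)$ are bounded. If $u(s,\cdot)\le v(s,\cdot)$, then $u\le v$.
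\end{prop}

\begin{proof}
Take $s=0$ and suppose that $u>v$ at some $(t_1,x_1)$. Fix $t_1<T<T_1<T_0$.

\medskip\noindent\textbf{Step 1: regularization in time.}
By (A1), $u-\kappa(|x|+Vt)$ is a sub-solution. We replace $u$ by it, with $\kappa>0$ small, and set
$$u^\delta(t,x)=\max_{t'\in[0,T_1]}\Big\{u(t',x)-\frac{(t-t')^2}{\delta}\Big\},\qquad
v_\delta(t,x)=\min_{t'\in[0,T_1]}\Big\{v(t',x)+\frac{(t-t')^2}{\delta}\Big\}.$$
The optimal times satisfy $|t-t'|=O(\sqrt\delta)$. For a small fixed $\eta>0$, the function $u^\delta-v_\delta-\eta/(T-t)$ has a positive maximum on $[0,T)\times J$, at a point $(t_0,x_0)$. As $\delta\to0$, $x_0$ stays bounded, and $t_0$ stays away from $0$ by semicontinuity. By (A3), for $t$ near $t_0$, the functions $u^\delta-\xi t$ and $v_\delta+\xi t$ are a sub- and a super-solution, where $\xi=w(O(\sqrt\delta))$. Fix $\delta$ with $2\xi<\eta/T^2$ and call these functions $u$ and $v$ again.

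Now $u$ is semiconvex and $v$ is semiconcave in $t$, and both are $M$-Lipschitz in $t$, uniformly in $x$. Moreover $u-v-\psi(t)$ has a maximum at $(t_0,x_0)$, where $\psi$ is smooth and $\psi'>0$. The classical doubling of variables excludes $x_0\neq0$, so $x_0=0$.

By Lemma \ref{lem:lip}, $u$ is $L$-Lipschitz in $x$. By (A2), $v(t,0)+L|x|$ is a super-solution on the open branches. We may thus replace $v$ by $\min(v,v(t,0)+L|x|)$, keeping all the properties above. Then $v$ is continuous at the points $(t,0)$.

\medskip\noindent\textbf{Step 2: stationary inequalities.}
By semiconvexity and semiconcavity, $u(\cdot,0)$ and $v(\cdot,0)$ are differentiable at $t_0$. Call their derivatives $-\lambda$ and $-\mu$, so that $\mu-\lambda=\psi'(t_0)>0$. Since $u(\cdot,x)\to u(\cdot,0)$ as $x\to0$, semiconvexity shows that the one-sided time derivatives of $u$ tend to $-\lambda$ as $(t,x)\to(t_0,0)$. Likewise those of $v$ tend to $-\mu$. On $J_i$ set
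$$U_i(x)=u(t_0,x)-u(t_0,0),\qquad W_i(x)=v(t_0,x)-v(t_0,0).$$
Then $-Lx\le U_i\le W_i\le Lx$. Penalizing by a large multiple of $(t-t_0)^2$, we find for each $\gamma>0$ an interval $(0,x_\gamma)$ on which, in the viscosity sense,
$$H_i(U_i',t_0,x)\le\lambda+\gamma,\qquad H_i(W_i',t_0,x)\ge\mu-\gamma.$$

\noindent\textbf{Step 3: a common test slope.}
Let $h_i=H_i(\cdot,t_0,0)$ and, as $x\to0^+$,
$$a_i=\liminf U_i(x)/x,\qquad b_i=\limsup U_i(x)/x,\qquad q_i=\liminf W_i(x)/x.$$
Choose $x_n\to0$ with $W_i(x_n)/x_n\to q_i$. The lower relaxed limit of $W_i(x_n\,\cdot)/x_n$ is a super-solution of $h_i\ge\mu$ on $(0,+\infty)$, and $q_ix$ touches it from below at $x=1$. Hence $h_i(q_i)\ge\mu$. In the same way $h_i(b_i)\le\lambda$. For $a_i<p<b_i$, the function $U_i(x)-px$ has local maxima accumulating at $0$, so $h_i(p)\le\lambda$. Thus $h_i\le\lambda$ on $[a_i,b_i]$. Since $q_i\ge a_i$, we get $q_i>b_i$, and there is $r_i\in(b_i,q_i)$ with $\lambda<h_i(r_i)<\mu$.

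Near $(t_0,0)$ we have $u(t,x)\le u(t_0,0)-\lambda(t-t_0)+\ell_b(x)+o(|t-t_0|+|x|)$. As $r_i>b_i$ for all $i$, a function $\chi(t)+\ell_r(x)$ with $\chi\in C^1$ and $\chi'(t_0)=-\lambda$ touches $u$ from above. Since $h_i(r_i)>\lambda$ for all $i$, the vertex condition gives $G(r,t_0)\le\lambda$. The symmetric argument for $v$ gives $G(r,t_0)\ge\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For Lipschitz $g$, the functions $g\pm(C+V\Lip g)(t-s)$ are a super- and a sub-solution. Perron's method applies as in \cite{IM}. It uses only the stability of the weak vertex condition and the monotonicity of $G$, which makes classical sub-solutions viscosity sub-solutions. With Proposition \ref{prop:comp}, this gives a unique solution $S_{s,t}g$.

To prove (S2) at $(T,x_0)$ for Lipschitz $f,g$, let $m=\max_{B(x_0,V(T-s))}(f-g)$ and $\gamma>0$. Take a non-decreasing, Lipschitz, $C^1$ function $\chi$ which vanishes on $(-\infty,0]$ and satisfies $\chi(z)\ge z\Lip(f-g)-\gamma$. By (A1),
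$$S_{s,t}g(x)+m+\gamma+\chi\big(d(x,x_0)-V(T-t)\big)$$
is a super-solution for $t<T$, and it is above $f$ at $t=s$. Comparison and $\gamma\to0$ give (S2). By (S2) and density, $S_{s,t}$ extends to $C(J)$, and the extension produces viscosity solutions by stability. Uniqueness gives (S1), first for Lipschitz data and then by density.

On the open branches $u=S_{s,t}g$ satisfies $u_t+c|u_x|\le C$. So $u-Ct$ is non-increasing along straight paths of speed at most $c$. By continuity this holds also for paths through the vertex. Together with the barriers, this proves (S3). Finally, by stability and uniqueness, $S_{s,t}g(x)$ depends continuously on the data $(H_i,G)$ satisfying (A1)--(A3), for local uniform convergence. It is therefore measurable in $\oo$.
\end{proof}

\section{Homogenization far from the origin}\label{s:far}

\begin{thm}[{Homogenization on the line \cite[Theorem 1.1]{Gao}}]\label{thm:gao}
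Let $H(p,y,\oo)$ be stationary in $y\in\R$ for an ergodic group. Assume that it is coercive in $p$ uniformly in $(y,\oo)$, and uniformly continuous in $(p,y)$ for bounded $p$, uniformly in $\oo$. Then there is a deterministic, continuous and coercive $\oH$ such that, for every bounded uniformly continuous initial datum, the solution of $u^\eps_t+H(u^\eps_x,x/\eps,\oo)=0$ converges almost surely, locally uniformly, to that of $u_t+\oH(u_x)=0$.
\end{thm}

This applies to a stationary ergodic hamiltonian in our sense. Let $Z^\eps_p$ be the solution on $\R$ with initial datum $px$. By (S2), we may truncate this datum and approximate $p$ by rationals. Hence, almost surely, for all $p\in\R$,
\begin{equation}\label{Z}
Z^\eps_p(t,x)\to px-t\oH(p)\quad\text{locally uniformly}.
\end{equation}
By (S2) and (S3), $\oH$ satisfies (A1)--(A2). Since $H$ does not depend on $t$, \eqref{barrier}, (S2) and Lemma \ref{lem:lip} give
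\begin{equation}\label{Zlip}
|\partial_tZ_p^\eps|\le C+V|p|,\qquad|\partial_xZ^\eps_p|\le(2C+V|p|)/c.
\end{equation}

In the next statement the data may depend on $\eps$, so that it covers the settings of Theorems \ref{thm:main}, \ref{thm:wide} and \ref{thm:qc}.

\begin{prop}[Homogenization on the branches]\label{prop:branch}
Let $S^\eps$ be the evolution of \eqref{Peps} for data $(H_i^\eps,G^\eps)$ satisfying (A1)--(A3) with fixed $c,C,V$. Fix $\oo$ such that \eqref{Z} holds for each $H_i^\infty$. If, for all $M,\eta>0$ and all $i$,
$$\sup\big\{|H^\eps_i(q,t,y)-H_i^\infty(q,y)|:\ |q|\le M,\ t\in\R,\ y\ge\eta/\eps\big\}\to0,$$
then \eqref{B} holds.
\end{prop}

\begin{proof}
Take $(s,t,x)$ as in \eqref{B}. If $|x|\le3\eta$, then $t-s=O(\eta)$, and the quantity in \eqref{B} is $O(\eta)$ by \eqref{barrier}. If $|x|>3\eta$, the backward cone of slope $V$ from $(t,x)$ down to time $s$ lies in $\{y\in J_i:|y|>\eta\}$. There, by \eqref{Zlip}, the function $Z^\eps_{p_i}(\cdot-s,\cdot)$ built from $H_i^\infty$ solves the equation up to a uniform error $o(1)$. Comparison in the cone gives $S^\eps_{s,t}\ell_p(x)=Z^\eps_{p_i}(t-s,|x|)+o(1)$. We conclude by \eqref{Z} and let $\eta\to0$.
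\end{proof}

\section{Riemann problem at the junction point}\label{s:riemann}

This section is deterministic. We fix a family $(S^\eps)$, or a sequence, which homogenizes on the branches. Let $\overline U_p(s;t,x)$ and $\underline U_p(s;t,x)$ be the upper and lower relaxed limits, in $(t,x)$, of $S^\eps_{s,t}\ell_p(x)$. We define
$$\uF(p)=\inf_{s<t}\frac{-\overline U_p(s;t,0)}{t-s}\ \le\ \oF(p)=\sup_{s<t}\frac{-\underline U_p(s;t,0)}{t-s}.$$
By (S2), these functions are non-increasing and $V$-Lipschitz. By (S3) they satisfy (A2). So they are junction functions. As in the whole space (see \cite{DK}), linear data govern all the others.

\begin{prop}[Equations satisfied by the relaxed limits]\label{prop:relaxed}
Let $g$ be Lipschitz and $s\in\R$. The upper relaxed limit $\overline u$ of $S^\eps_{s,t}g(x)$ is a sub-solution for the data $(\oH_i,\uF)$, and the lower relaxed limit is a super-solution for $(\oH_i,\oF)$. If $\uF=\oF=F$, then $S^\eps_{s,s+t}g(x)$ converges locally uniformly to the solution of \eqref{Plim} with $u_0=g$.
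\end{prop}

\begin{proof}
Let $\phi$ touch $\overline u$ from above at $(t,x)$. Take $p=D\phi(t,0)$ if $x=0$, and any $p$ with $p_i=\phi_x(t,x)$ if $x\in J_i^*$. For small $h>0$, we apply (S2) to $S^\eps_{s,t-h}g$ and $\ell_p$, starting from time $t-h$, and obtain
$$\overline u(t,x)\le\max_{B(x,Vh)}\big(\overline u(t-h,\cdot)-\ell_p\big)+\overline U_p(t-h;t,x).$$
The maximum is at most $\overline u(t,x)-\ell_p(x)-h\phi_t(t,x)+o(h)$. The last term is at most $-h\uF(p)$ if $x=0$. By \eqref{B}, it equals $\ell_p(x)-h\oH_i(p_i)$ if $|x|>2Vh$. Dividing by $h$ gives $\phi_t+\uF(p)\le0$, respectively $\phi_t+\oH_i(p_i)\le0$. The lower limit is treated symmetrically. The last assertion follows from \eqref{barrier} and Proposition \ref{prop:comp}.
\end{proof}

The next properties are one-sided versions of those which characterize relaxed junction functions in \cite{FM}.

\begin{lem}[Moving the slopes]\label{lem:move}
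Let $p,q,r\in\R^N$ and $\lambda\in\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\oF(r)\le\lambda$, $q\le r$, and $\oH_i\le\lambda$ on $[q_i,r_i]$ for all $i$, then $\oF(q)\le\lambda$.
\item If $\uF(r)\ge\lambda$, $q\ge r$, and $\oH_i\ge\lambda$ on $[r_i,q_i]$ for all $i$, then $\uF(q)\ge\lambda$.
\item $\uF(p)\ge\max_i\oH_i^-(p_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\eta>0$, the function $\min(\ell_q,\ell_r-\eta)-\lambda(t-s)$ is a sub-solution for $(\oH_i,\oF)$. Indeed, its test slopes from above lie in $[q_i,r_i]$ on $J_i^*$, and are at least $r$ at the vertex. By Propositions \ref{prop:relaxed} and \ref{prop:comp}, it is below $\underline U_q(s;\cdot,\cdot)$. Take $x=0$ and let $\eta\to0$.

(ii) Compare in the same way $\overline U_q$ with $\max(\ell_q,\ell_r+\eta)-\lambda(t-s)$.

(iii) Let $\lambda=\oH_i^-(p_i)$ and take $K\ge|p|$ with $cK-C\ge\lambda$. Set $r_i=-K$, $q_i=p_i$, and $r_j=q_j=K$ for $j\ne i$. By (A2) the assumptions of (ii) hold, so $\uF(p)\ge\uF(q)\ge\lambda$.
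\end{proof}

We say that $r\in\R^N$ is \emph{balanced at level $\lambda$} if $\oH_i(r_i)=\lambda$ for all $i$.

\begin{prop}[Reduction to balanced slopes]\label{prop:reduce}
Let $\lambda>\max_i\oH_i^-(p_i)$. There is a vector $r=r(p,\lambda)$, balanced at level $\lambda$ and depending only on $p$, $\lambda$ and the $\oH_i$, with the following properties. The vector $q=\min(p,r)$ satisfies $\oH_i(q_i)\le\lambda$ for all $i$, and
$$\oF(r)\le\lambda\ \Longrightarrow\ \oF(p)\le\oF(q)\le\lambda,\qquad\qquad\uF(r)\ge\lambda\ \Longrightarrow\ \uF(p)\ge\lambda.$$
\end{prop}

\begin{proof}
If $\oH_i(p_i)\le\lambda$, let $r_i$ be the smallest root of $\oH_i=\lambda$ in $[p_i,+\infty)$. It exists by coercivity. Otherwise let $r_i$ be the largest root in $(-\infty,p_i]$. It exists because $\lambda>\oH_i^-(p_i)$. Apply Lemma \ref{lem:move}(i) to $\min(p,r)$ and Lemma \ref{lem:move}(ii) to $\max(p,r)$, then use monotonicity.
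\end{proof}

\section{Homogenization result for balanced slopes}\label{s:bal}

\begin{thm}[The alternative]\label{thm:alt}
In the setting of Theorem \ref{thm:principle}, assume \textup{(a)}. Let $r$ be balanced at level $\lambda$. Then, almost surely, $\oF(r)\le\lambda$ or $\uF(r)\ge\lambda$.
\end{thm}

For an evolution $S$ we introduce the error
$$e(s,t,x)=\ell_r(x)-\lambda(t-s)-S_{s,t}\ell_r(x).$$
It is continuous, and $|e(s,t,x)|\le K(t-s)$ with $K=|\lambda|+C+V|r|$. For either sign $\sigma=\pm$ and for $s\le s'\le t$, (S1) and (S2) give
\begin{equation}\label{chain}
\sigma e(s,t,x)\le\sigma e(s',t,x)+\max_{y\in B(x,V(t-s'))}\sigma e(s,s',y).
\end{equation}
Since $r$ is balanced, \eqref{B} says that the rescaled error is small wherever $|x|\ge2V(t-s)$.

\subsection{A decomposition along backward chains}

\begin{lem}[Decomposition of the error]\label{lem:chain}
Let $S$ be any evolution, $R>0$, $s<t$, $x\in J$ and $\sigma=\pm$. There are finitely many triples $(a,b,y)$, with $y\in B(x,V(t-s))$, such that the intervals $[a,b)$ partition $[s,t)$ and
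$$\sigma e(s,t,x)\le\sum\sigma e(a,b,y).$$
Each triple is of one of the following kinds:
\begin{itemize}
\item \emph{near}: $a\in R\Z$, $b=a+R$ and $|y|\le2VR$;
\item \emph{far}: $a,b\in R\Z$, $a<b$ and $2V(b-a)\le|y|\le4V(b-a)$;
\item \emph{end}: $b-a\le R$ or $|y|\ge2V(b-a)$.
\end{itemize}
At most two triples are counted as end triples.
\end{lem}

\begin{proof}
Set $(t_0,x_0)=(t,x)$ and $t_1=\max(s,R\lfloor t/R\rfloor)$. Once $t_{j+1}$ is defined, let $x_{j+1}$ maximize $\sigma e(s,t_{j+1},\cdot)$ on $B(x_j,V(t_j-t_{j+1}))$. For $j\ge1$, as long as $t_j>s$, set
$$\tau_j=R\max\big(1,\lfloor|x_j|/(2VR)\rfloor\big),\qquad t_{j+1}=\max(s,t_j-\tau_j).$$
The time $s$ is reached in finitely many steps. Summing \eqref{chain} gives the inequality for the triples $(t_{j+1},t_j,x_j)$. If $|x_j|<2VR$ then $\tau_j=R$, and otherwise $2V\tau_j\le|x_j|\le4V\tau_j$. So the first and last triples are end triples, and all the others are near or far.
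\end{proof}

\subsection{Asymptotic rates of the error}

We return to the setting of Theorem \ref{thm:alt} and define random variables with values in $[0,K]$:
\begin{align*}
D^\sigma_R&=\frac1R\max_{|x|\le2VR}\big(\sigma e(0,R,x)\big)_+,\\
\Delta^\sigma&=\sup_{M\in\mathbb N}\ \limsup_{T\to\infty}\frac1T\max\big\{\sigma e(s,t,x):\ |s|\le MT,\ s\le t\le s+T,\ |x|\le MT\big\}.
\end{align*}
The next lemma replaces the subadditive ergodic theorem. Its proof is in the spirit of the covering proof of that theorem in \cite{St}.

\begin{lem}[Convergence of the rates]\label{lem:rate}
For $\sigma=\pm$, $D^\sigma_R\to\Delta^\sigma$ in $L^1(\Omega)$ as the integer $R$ tends to $+\infty$.
\end{lem}

\begin{proof}
Fix $\delta>0$. An interval $[a,b]$ with integer endpoints $a<b$ is called \emph{bad} if
$$|e(a,b,y)|>\delta(b-a)\quad\text{for some $y$ with}\quad2V(b-a)\le|y|\le4V(b-a).$$
Let $\mathcal B_R$ be the event that $0$ belongs to a bad interval of length at least $R$. By \eqref{B} with $\eps=1/(b-a)$, almost surely only finitely many bad intervals contain $0$. Hence $P(\mathcal B_R)\to0$. Fix an integer $R\ge1$ and set
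$$f=D^\sigma_R+\delta+K\mathbf 1_{\mathcal B_R}.$$
We claim that each near or far triple satisfies
\begin{equation}\label{cost}
\sigma e(a,b,y)\le R\sum_{n\in R\Z\cap[a,b)}f(\theta^n\oo).
\end{equation}
For a near triple, the left side is at most $RD_R^\sigma(\theta^a\oo)$, by stationarity. For a far triple such that $[a,b]$ is not bad, it is at most $\delta(b-a)$. If $[a,b]$ is bad, it is at most $K(b-a)$, and $\theta^n\oo\in\mathcal B_R$ for every $n$ in the sum. This proves \eqref{cost}.

Now fix $M$ and let $(s,t,x)$ range over the set in the definition of $\Delta^\sigma$. By \eqref{B} with $\eps=1/T$, each end triple contributes at most $KR+o(T)$. Since $f\ge0$, Lemma \ref{lem:chain} gives, almost surely and uniformly in $(s,t,x)$,
$$\sigma e(s,t,x)\le R\sum_{n\in R\Z\cap[s,s+T]}f(\theta^n\oo)+o(T).$$
By Birkhoff's theorem, the averages of $f$ along $\theta^R$ and along $\theta^{-R}$ converge almost surely to the same limit $f^*$, and $\E f^*=\E f$. So the right side equals $Tf^*+o(T)$, uniformly for $|s|\le MT$. Thus $\Delta^\sigma\le f^*$ almost surely, and
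$$\E\Delta^\sigma\le\E D^\sigma_R+\delta+KP(\mathcal B_R).$$
Letting $R\to\infty$ and then $\delta\to0$, we get $\E\Delta^\sigma\le\liminf_R\E D_R^\sigma$.

On the other hand $\limsup_RD_R^\sigma\le\Delta^\sigma$ by definition, so $\E(D_R^\sigma-\Delta^\sigma)_+\to0$ by dominated convergence. The lemma follows from
\[\E|D_R^\sigma-\Delta^\sigma|=2\,\E(D_R^\sigma-\Delta^\sigma)_++\E\Delta^\sigma-\E D_R^\sigma.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:alt}}

\begin{proof}
If $\Delta^+=0$, then $\underline U_r(s;t,0)\ge-\lambda(t-s)$ for all $s<t$, that is, $\oF(r)\le\lambda$. If $\Delta^-=0$, then likewise $\uF(r)\ge\lambda$. So it is enough to show that $\min(\Delta^+,\Delta^-)=0$ almost surely.

By Lemma \ref{lem:rate} and a diagonal extraction, there are integers $R_n\to\infty$ such that, almost surely, $D^\pm_{kR_n}\to\Delta^\pm$ for every integer $k\ge1$. Fix such an $\oo$, for which \eqref{B} also holds, and suppose that $\Delta^+>0$ and $\Delta^->0$. Set
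$$e_n(s,t,x)=e(R_ns,R_nt,R_nx)/R_n,\qquad u_n(t,x)=S^{1/R_n}_{0,t}\ell_r(x).$$
For fixed $k$, there are bounded sequences $x_n,y_n\in J$ such that
$$e_n(0,k,x_n)\to k\Delta^+,\qquad e_n(0,k+1,y_n)\to-(k+1)\Delta^-.$$
We claim that $x_n\to0$. Otherwise $|x_n|\ge2Vh$ along a subsequence, for some $h\in(0,1)$. Then $e_n(k-h,k,x_n)\to0$ by \eqref{B}. Using \eqref{chain} and the definition of $\Delta^+$, we get
$$k\Delta^+\le\limsup_n\max_{B(x_n,Vh)}e_n(0,k-h,\cdot)\le(k-h)\Delta^+,$$
which is impossible. In the same way $y_n\to0$.

For large $n$ we thus have $d(x_n,y_n)\le c$, and (S3) gives $u_n(k+1,y_n)\le u_n(k,x_n)+C$. In the limit,
$$k\Delta^++(k+1)\Delta^-\le\lambda+C.$$
This is false for large $k$.
\end{proof}

\section{Convergence result of the rescaled problem}\label{s:conv}

\begin{proof}[Proof of Theorem \ref{thm:principle}]
Assume (a). The vectors $r(p,\lambda)$ with $p\in\mathbb Q^N$, $\lambda\in\mathbb Q$ and $\lambda>\max_i\oH_i^-(p_i)$ form a countable deterministic set. Fix $\oo$ such that \eqref{B} holds and the alternative of Theorem \ref{thm:alt} holds for all these vectors.

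Suppose that $\uF(p)<\lambda<\oF(p)$ for some rational $p$ and $\lambda$. By Lemma \ref{lem:move}(iii), $r(p,\lambda)$ is defined. The alternative and Proposition \ref{prop:reduce} give $\oF(p)\le\lambda$ or $\uF(p)\ge\lambda$, a contradiction. So $\uF=\oF$ on $\mathbb Q^N$, and on $\R^N$ by continuity. Proposition \ref{prop:relaxed} gives (b), with $F$ this common value. By the definition of $\uF$ and $\oF$, we have $S^\eps_{0,1}\ell_p(0)\to-F(p)$, which is the stated formula. It shows that $F$ is measurable. It also shows that $F$ is invariant, since $S^{\theta\oo}_{0,t}\ell_p=S^\oo_{1,t+1}\ell_p$ differs from $S^\oo_{0,t+1}\ell_p$ by at most $C+V|p|$.

Conversely, assume (b). The solution of \eqref{Plim} with $u_0=\ell_p$ equals $\ell_p(x)-t\oH_i(p_i)$ for $x\in J_i$ with $|x|\ge Vt$. This gives the convergence in \eqref{B} for each fixed $s$. It is uniform in $s$ because $S^\eps_{s,t}\ell_p$ is uniformly Lipschitz in $s$.
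\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S^\oo$ be given by Theorem \ref{thm:exist}, so that $u^\eps(t,\cdot)=S^\eps_{0,t}u_0$. By (A4) and uniqueness, $S^\oo_{s+1,t+1}=S^{\theta\oo}_{s,t}$. By (A5) and Proposition \ref{prop:branch}, condition (a) of Theorem \ref{thm:principle} holds, and the result follows.
\end{proof}

\section{Identification of the junction condition}\label{s:ident}

\subsection{Representation of the junction function}

\begin{proof}[Proof of Theorem \ref{thm:repr}]
Fix $\oo$ such that \eqref{B} holds and $\uF=\oF=F$.

(i) Lemma \ref{lem:move}(iii) gives $F\ge F_A$. Let $\lambda>F_A(p)$ and $r_i=\max\{q:\oH_i(q)\le\lambda\}$. If $F(r)\ge\lambda$, then Lemma \ref{lem:move}(ii) gives $F\ge\lambda$ above $r$, hence everywhere by monotonicity. This contradicts $A<\lambda$, so $F(r)<\lambda$. The interval $\{\oH_i\le\lambda\}$ meets $(-\infty,p_i]$, so it contains $[\min(p_i,r_i),r_i]$. Lemma \ref{lem:move}(i) gives $F(p)\le\lambda$.

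(ii) Write $S_t=S_{0,t}$. If $v$ is as in the statement, then $S_t\ell_p\ge v-\lambda t$ by comparison, so $F(p)\le\lambda$. Conversely, let $\lambda>F(p)$. We construct $v$ in three steps.

\medskip\noindent\textbf{Step 1: a lower slope.}
Take $\mu\in(F(p),\lambda)$ and $r=r(p,\mu)$. Proposition \ref{prop:reduce} excludes $F(r)\ge\mu$. It therefore shows that $F$ and all the $\oH_i$ are at most $\mu$ at $\min(p,r)$. Subtracting a small $\kappa>0$ from each coordinate of this vector, we get $q$ with $q_i\le p_i-\kappa$, $F(q)<\lambda$ and $\oH_i(q_i)<\lambda$. So $\ell_q-\mu't$ is a sub-solution of the limit equations for some $\mu'<\lambda$. By Theorem \ref{thm:main}, for each $M$,
\begin{equation}\label{strict}
S_k\ell_q+\lambda k>\ell_q\quad\text{on }B(0,Mk),\text{ for all large }k.
\end{equation}

\noindent\textbf{Step 2: an obstacle scheme.}
Set $g_0=\ell_p$ and $g_{n+1}=\min(\ell_p,S_1g_n+\lambda)$. By (S2), $0\le g_n-g_{n+1}\le\|g_0-g_1\|_\infty$. By (S3), $g_{n+1}(x)\le g_n(y)+C+\lambda$ if $d(x,y)\le c$. So the bounded functions $f_n=\ell_p-g_n\ge0$ satisfy, for some constant $K$,
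$$|f_n(x)-f_j(y)|\le K\big(|n-j|+d(x,y)+1\big).$$
Since $\ell_q-g_n\le f_n-\kappa|x|$, the maximum $m_n\ge0$ of $\ell_q-g_n$ is attained at some $x_n$. We claim that the non-decreasing sequence $m_n$ is bounded.

If not, $\nu_n=f_n(x_n)\ge m_n+\kappa|x_n|$ tends to $+\infty$. Set $k=\lfloor\nu_n/(2K(1+V))\rfloor$. For large $n$ we have $|x_n|\le Mk$, with $M$ independent of $n$. Moreover $f_j\ge\nu_n/2-K>0$ on $B(x_n,Vk)$ for $\max(0,n-k)\le j\le n$. Since $f_0=0$, this forces $n>k$. It also shows that $g_j=S_1g_{j-1}+\lambda$ on that ball for these $j$. By (S2), the inequality $g_{n-k}\ge\ell_q-m_n$ and \eqref{strict},
$$g_n(x_n)=S_kg_{n-k}(x_n)+\lambda k\ge S_k\ell_q(x_n)+\lambda k-m_n>\ell_q(x_n)-m_n.$$
This contradicts the choice of $x_n$, and the claim is proved.

\medskip\noindent\textbf{Step 3: the sub-solution.}
By the claim, the decreasing limit $W(t,x)=\lim_nS_tg_n(x)+\lambda t$ is locally bounded. By stability it is a sub-solution for the data $(H_i-\lambda,G-\lambda)$. Since $S_1g_n+\lambda\ge g_{n+1}$, we have $W(t+1,\cdot)\ge W(t,\cdot)$. Hence $\widehat W(t,x)=\max_{0\le h\le1}W(t+h,x)$ is a sub-solution for the same data, and it is non-decreasing in $t$. Its test functions from above have a non-negative time derivative. Penalizing by a large multiple of $(t-1)^2$, we deduce that $v=\widehat W(1,\cdot)$ is a stationary sub-solution for these data. It is Lipschitz by Lemma \ref{lem:lip}. Finally $v-\ell_p$ is bounded above by \eqref{barrier}, and it remains to subtract a constant.
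\end{proof}

\subsection{Deterministic junction function}

\begin{proof}[Proof of Theorem \ref{thm:wide}]
By \eqref{Zlip} and comparison, $\overline\cH(p,z)$ satisfies (A3) in $z$, with another modulus. It thus defines a deterministic evolution $\Sigma$. Theorem \ref{thm:main} applies to $\Sigma$ and gives the junction function $F_*$. Fix $\oo$ such that \eqref{Z} holds for $\cH(\cdot,z,\cdot,\oo)$ for every rational $z$.

\medskip\noindent\textbf{Step 1: the scale of the transition zone.}
Let $\Sigma^\rho$ be the evolution of $u_t+\cH(u_z,z,\rho z,\oo)=0$. We claim that, for Lipschitz $g$,
\begin{equation}\label{meso}
\Sigma^\rho_{0,t}g\to\Sigma_{0,t}g\quad\text{locally uniformly as }\rho\to\infty.
\end{equation}
Fix $p,z\in\R$, a small $h>0$, and a rational $z'$ with $|z-z'|\le h$. Let $Z_p^{1/\rho}$ be the solution built from the frozen hamiltonian $\cH(\cdot,z',\cdot,\oo)$. By \eqref{Zlip}, it solves the equation of $\Sigma^\rho$ up to an error $w(O(h))$ within distance $O(h)$ of $z$. Comparison in cones and \eqref{Z} show that both relaxed limits of $\Sigma^\rho_{0,t}[y\mapsto py]$ at the point $(h,z)$ equal $pz-h\overline\cH(p,z)+o(h)$. The proof of Proposition \ref{prop:relaxed}, with ordinary test functions on $\R$, then shows that the relaxed limits of $\Sigma^\rho_{0,t}g$ are a sub- and a super-solution of $u_t+\overline\cH(u_z,z)=0$. This proves \eqref{meso}.

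\medskip\noindent\textbf{Step 2: balanced slopes.}
Let $S^\eps$ be the evolution of the equation in the theorem. It satisfies \eqref{B} by Proposition \ref{prop:branch}, and we let $\uF,\oF$ be the associated functions. For $r$ balanced at level $\lambda$, we claim that
\begin{equation}\label{same}
F_*(r)\le\lambda\ \Longrightarrow\ \oF(r)\le\lambda,\qquad\qquad F_*(r)\ge\lambda\ \Longrightarrow\ \uF(r)\ge\lambda.
\end{equation}
Suppose that $F_*(r)\le\lambda$ and fix $\delta>0$. Then $\ell_r-\lambda t$ is a sub-solution for $(\oH_i,F_*)$. By Theorem \ref{thm:main} for $\Sigma$, there is $k>1/V$ such that
$$\ell_r-\lambda k-\Sigma_{0,k}\ell_r\le\delta k\quad\text{on }B(0,2Vk).$$
We apply Lemma \ref{lem:chain} with $\sigma=+$ and $R=k\rho_\eps$ to the evolution of the hamiltonian $\cH(p,y/\rho_\eps,y,\oo)$, at the point $(s/\eps,t/\eps,x/\eps)$ with $(s,t,x)$ bounded. This evolution is invariant under time translations. For small $\eps$ we have the following bounds.
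\begin{itemize}
\item A near triple contributes at most $2\delta R$, by \eqref{meso}.
\item The backward cone of a far triple stays at distance at least $VR>\rho_\eps$ from the origin, so it sees only $H_L$ or $H_R$. Since $b-a\ge R\to\infty$, the triple contributes at most $\delta(b-a)$, by \eqref{Z}.
\item An end triple contributes $O(R)+o(1/\eps)=o(1/\eps)$, by \eqref{B}.
\end{itemize}
Therefore $\ell_r(x)-\lambda(t-s)-S^\eps_{s,t}\ell_r(x)\le2\delta(t-s)+o(1)$, locally uniformly. As $\delta$ is arbitrary, $\oF(r)\le\lambda$. The second implication is proved in the same way with $\sigma=-$.

\medskip\noindent\textbf{Step 3: conclusion.}
Let $p\in\R^2$ and $\lambda>\max_i\oH_i^-(p_i)$. We apply \eqref{same} to $r(p,\lambda)$, and then Proposition \ref{prop:reduce} to both problems. The three numbers $F_*(p)$, $\uF(p)$, $\oF(p)$ are then all at most $\lambda$ or all at least $\lambda$. For the other values of $\lambda$ they are all at least $\lambda$, by Lemma \ref{lem:move}(iii). So they are equal, and Proposition \ref{prop:relaxed} concludes the proof.
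\end{proof}

\subsection{The flux limiter in the quasi-convex case}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
Let $H_1^\infty(p,y)=H_L(-p,-y)$ and $H_2^\infty=H_R$. Let $m_i$ be the essential supremum of $\min_pH_i^\infty(p,0,\cdot)$. For rational $\lambda>m_i$, write
$$\{q:\ H_i^\infty(q,y,\oo)<\lambda\}=(\alpha_i(y),\beta_i(y)),$$
as in the one-dimensional theory of \cite{DS}. The functions $\alpha_i,\beta_i$ are bounded and stationary. The first is upper semicontinuous and the second is lower semicontinuous. By continuity in $y$ and the ergodic theorem, almost every $\oo$ has the following properties, in addition to \eqref{Z}.
\begin{itemize}
\item We have $\sup_y\min_pH_i^\infty(p,y)=m_i$. For every $\lambda<m_i$, the set $\{y>0:\min_pH_i^\infty(p,y)>\lambda\}$ has positive lower density.
\item For every rational $\lambda>m_i$, the spatial averages of $\alpha_i,\beta_i$ converge to $\E\alpha_i,\E\beta_i$.
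\end{itemize}
Fix such an $\oo$. Then $A_\eps\ge\max_im_i$, and \eqref{B} holds by Proposition \ref{prop:branch}. We show that $\uF=\oF=F_A$ along any sequence $\eps\to0$ for which $A_\eps\to A$.

\medskip\noindent\textbf{Step 1: lower bound.}
Let $\lambda<A$. For small $\eps$ there is $y_\eps\in\R$ with $\min_pH^\eps(p,y_\eps)>\lambda$. If $|y_\eps|>\rho_\eps$, then $\lambda<m_i$ for some $i$, and the density property lets us choose $|y_\eps|=O(1+\rho_\eps)$. So we may assume that $\eps y_\eps\to0$. Every solution satisfies $u_t\le-\lambda$ near $x=\eps y_\eps$. Hence
$$S^\eps_{s,t}\ell_p(\eps y_\eps)\le\ell_p(\eps y_\eps)-\lambda(t-s).$$
By (S3), $\overline U_p(s;t,0)\le-\lambda(t-h-s)+Ch$ for all small $h>0$. So $\uF\ge A$, and $\uF\ge F_A$ by Lemma \ref{lem:move}(iii).

\medskip\noindent\textbf{Step 2: upper bound.}
Let $\lambda>F_A(p)$ be rational, and choose $q\le p$ with $\oH_i(q_i)<\lambda$. We first check that $\E\alpha_i\le q_i\le\E\beta_i$. Suppose that $q_i=\E\beta_i+\gamma$ with $\gamma>0$. By lower semicontinuity, a primitive of $\beta_i+\gamma$ is a viscosity super-solution of $H_i^\infty\ge\lambda$. Its asymptotic slope is $q_i$, so comparison and \eqref{Z} give $\oH_i(q_i)\ge\lambda$, a contradiction. The case $q_i<\E\alpha_i$ is excluded in the same way, using $\alpha_i-\gamma$.

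Thus $q_i$ is the mean of a fixed convex combination $f_i$ of $\alpha_i$ and $\beta_i$. For $\eps$ small we have $A_\eps<\lambda$, and we define $v_\eps$ on $\R$ as follows. We set $v_\eps(0)=0$. For $|y|\le\rho_\eps$, we let $v_\eps'(y)=\min\{q':H^\eps(q',y)\le\lambda\}$. Beyond $\rho_\eps$ on the branch $i$, the outward derivative of $v_\eps$ is $f_i$. These functions are uniformly Lipschitz. They satisfy $H^\eps(v_\eps',y)\le\lambda$ almost everywhere, hence in the viscosity sense by quasi-convexity. Moreover $\eps v_\eps(\cdot/\eps)\to\ell_q$ locally uniformly. Comparison and (S2) give $\oF(p)\le\oF(q)\le\lambda$. So $\oF\le F_A$.

\medskip\noindent\textbf{Step 3: conclusion.}
If $A_\eps\to A$, Proposition \ref{prop:relaxed} gives the convergence of the solutions. Conversely, assume that the solutions converge, and let $A$ be a cluster value of the bounded family $A_\eps$. For rational $\lambda>A$, a primitive of $\alpha_i$ is a sub-solution of $H_i^\infty\le\lambda$, so $\min\oH_i\le\lambda$. Hence $F_A(p)=A$ whenever each $p_i$ minimizes $\oH_i$. For such $p$, Steps 1 and 2 give $A=-\lim_{\eps\to0}S^\eps_{0,1}\ell_p(0)$. So there is only one cluster value.
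\end{proof}

\end{document}
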